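\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[A short existence proof for the Verigin problem]
{A short existence proof for the Verigin problem with phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kubin, Laux, and Marveggio obtained relaxed distributional solutions to the Verigin problem with phase transition as limits of a Wasserstein minimizing movement scheme. We give a shorter and more elementary proof of their theorem. The sharp dissipation inequality comes from comparing each time step with a smooth deformation of the preceding one, so De Giorgi's variational interpolation is not needed. Compactness comes from a two-point inequality for the chemical potential, without Kantorovich potentials, $SBV$ calculus, or an Aubin--Lions theorem. The proof applies to every open set and every exponent $m\ge1$.

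\vspace{5pt}
\noindent\textbf{MSC 2020:} 35R35, 49Q22, 76S05, 35D30.
\end{abstract}

\maketitle

\section{Introduction}

When two compressible fluids fill a porous medium and can turn into one another across their common interface, their motion is described by the Verigin problem with phase transition. We consider the version studied in \cite{KLM}. Let $\rho$ be the density and $\bu$ the velocity in an open set $\Omega\subset\R^d$, let $\chi$ be the indicator function of one phase, and let $\Gamma$ be the interface. For constants $m\ge1$ and $\lambda>0$, the pressure is $\pi=\rho^m-\lambda\chi$ and the equations are
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho+\Div(\rho\bu)=0,\quad \rho\bu=-\nabla\pi &\text{in }\Omega\setminus\Gamma,\\
[\![\rho]\!]V_\Gamma=[\![\rho\bu\cdot\nu_\Gamma]\!],\quad [\![\pi]\!]=H_\Gamma &\text{along }\Gamma.
\end{cases}
\end{equation}
Here $[\![\cdot]\!]$ is the jump across $\Gamma$, and $\nu_\Gamma$, $V_\Gamma$, $H_\Gamma$ are its normal, normal velocity, and mean curvature. No mass crosses $\partial\Omega$, and $\Gamma$ meets $\partial\Omega$ at a right angle.

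Classical solutions of Verigin problems were studied by Pr\"uss, Simonett, and Wilke \cite{PS,PSW}. Kubin, Laux, and Marveggio \cite{KLM} recognized \eqref{eq:system} as a Wasserstein gradient flow in the sense of Jordan, Kinderlehrer, and Otto \cite{JKO}. Their main theorem states that the associated minimizing movements converge, along a subsequence, to a relaxed distributional solution that dissipates energy at the optimal rate. The purpose of this note is to prove that theorem by simpler means. We make two changes to the argument.

The first concerns the energy. Comparing the $n$-th step with the $(n-1)$-th gives only half of the dissipation. The established way to recover the other half is De Giorgi's variational interpolation \cite[Chapter~3]{AGS}. It is used in \cite{KLM}, together with the metric slope and the Benamou--Brenier formula. It produces a second family of approximate solutions, whose limit has to be matched with that of the first. We compare instead with the $(n-1)$-th step \emph{after moving it for time $h$ along a smooth vector field $\xi$}, where $h$ is the time step. By the Euler--Lagrange equation of that earlier step, the gain is
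\[
h\int_\Omega\rho\,\big(\bu\cdot\xi-\tfrac12|\xi|^2\big)\dx+O(h^2).
\]
We send $h\to0$ and then $\xi\to\bu$, and the missing half appears. The optimal dissipation relation then follows from Young's inequality.

The second change concerns compactness. In \cite{KLM} it rests on the regularity of Kantorovich potentials, an analysis of the jumps of the density, and the compactness theorem of Rossi and Savar\'e \cite{RS}. We move a small amount of mass while keeping the interface fixed. This gives an inequality between the values of the chemical potential at two points, from which we read off a $BV$ bound for the truncations of $\rho^m$. The same inequality shows that the part of $\rho^m$ above the truncation level is negligible in the Euler--Lagrange equation. Some estimate of this kind is needed when $m>1$, because the weak $L^m$ convergence invoked in \cite[Section~6.4]{KLM} does not by itself identify the limit of the $m$-th powers.

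The remaining ingredients are not new. The Euler--Lagrange equation and the transport equation are derived as in \cite{JKO,KLM}. The convergence of the perimeters is Luckhaus' argument \cite{Luck}, as adapted in \cite{KLM}. The two-point inequality is an elementary form of the usual optimality condition \cite[Proposition~8.7]{San}, and discarding the times of large dissipation is a familiar device in compactness proofs, cf.\ \cite{RS}. For a smooth energy on $\R^d$, our first change is just the comparison of the implicit with the explicit Euler step. We do not know of an earlier use of it as a substitute for the variational interpolation. That interpolation is the tool in related work on interface motion \cite{LO,CL,HS}, and the recent papers \cite{GHL,HHL} on fourth-order equations show how much work it can take to control it.

Section~\ref{sec:results} introduces the scheme and states the theorem. Section~\ref{sec:discrete} contains the comparison arguments, Section~\ref{sec:compactness} the compactness, and Section~\ref{sec:existence} the passage to the limit. The textbook results we use are stated in Appendix~\ref{sec:tools}. We do not discuss the second theorem of \cite{KLM}, which is conditional on a Muckenhoupt assumption.

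\vspace{2mm}
\paragraph{\bfseries Notation.}
We fix $T>0$ and write $Q:=\Omega\times(0,T)$. The symbol $\nabla$ always denotes the spatial gradient. For $\chi\in BV(\Omega)$ we set $\nu:=-\mathrm{d}\nabla\chi/\mathrm{d}|\nabla\chi|$. The indicator function of a set $E$ is $\chi_E$, push-forwards are denoted by $\#$, and $W_2$ is the Wasserstein distance for the cost $|x-y|^2$. Test functions on $\overline\Omega$ are restrictions of test functions on $\R^d$.

The flow of a field $\xi\in C_c^\infty(\R^d;\R^d)$ is $(\Phi_s)_{s\in\R}$, and $J_s:=\det\nabla\Phi_s$. We call $\xi$ \emph{tangential} if $\Phi_s(\Omega)=\Omega$ for all $s$. A time-dependent field is tangential if it is so at each fixed time. Fields with compact support in $\Omega$ are tangential.

\section{Minimization problem and main result}\label{sec:results}

Let $\Omega\subset\R^d$ be open, $m\ge1$, and $\lambda>0$. Set $f(r):=r\log r$ if $m=1$ and $f(r):=\frac{r^m}{m-1}$ if $m>1$, and let
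\[
K:=\Big\{\rho\in L^1(\Omega):\ \rho\ge0,\ \int_\Omega\rho\dx=1,\ M(\rho):=\int_\Omega|x|^2\rho\dx<\infty\Big\}.
\]
For $\rho\in K$ and measurable $\chi:\Omega\to[0,1]$, the energy is
\[
\E(\rho,\chi):=\int_\Omega f(\rho)\dx+\mathcal P(\rho,\chi),\qquad
\mathcal P(\rho,\chi):=|\nabla\chi|(\Omega)+\int_\Omega\chi(\lambda-\rho)\dx.
\]
It takes values in $(-\infty,\infty]$, because
\begin{equation}\label{eq:flower}
f(r)\ge-\eps|x|^2r-e^{-\eps|x|^2}\qquad\text{for all }r\ge0,\ x\in\R^d,\ \eps>0.
\end{equation}
This is trivial for $m>1$, and for $m=1$ it follows from $r\log r\ge ar-e^{a-1}$ with $a=-\eps|x|^2$. We abbreviate the first variation of the energy by
\[
\delta\E(\rho,\chi)[\xi]:=\int_\Omega(\Div\xi-\nu\cdot\nabla\xi\,\nu)\dd|\nabla\chi|-\int_\Omega(\rho^m-\lambda\chi)\Div\xi\dx.
\]

Given $h>0$ and initial data $(\rho^h_0,\chi^h_0):=(\rho_0,\chi_{E_0})$ of finite energy, choose successively
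\begin{equation}\label{eq:scheme}
(\rho^h_n,\chi^h_n)\in\operatorname*{arg\,min}\Big\{\frac1{2h}W_2^2(\rho,\rho^h_{n-1})+\E(\rho,\chi_E):\ \rho\in K,\ E\subset\Omega\text{ measurable}\Big\}.
\end{equation}
Minimizers exist by the direct method, and any choice is allowed. We set $(\rho^h(t),\chi^h(t)):=(\rho^h_n,\chi^h_n)$ for $t\in[nh,(n+1)h)$.

\begin{theorem}[{\cite[Theorem 1]{KLM}}]\label{thm:main}
Let $\rho_0\in K$ and $E_0\subset\Omega$ satisfy $\E(\rho_0,\chi_{E_0})<\infty$. There are a subsequence $h\to0$, a density $\rho\in L^m(Q)$, a function $\chi\in L^1(0,T;BV(\Omega))$ with $0\le\chi\le1$, and a field $\bu\in L^2(Q;\rho\dx\dt)^d$ such that
\begin{equation}\label{eq:conv}
\rho^h\to\rho\ \text{ in }L^1(Q),\qquad
\rho^h\rightharpoonup\rho\ \text{ in }L^m(Q),\qquad
\chi^h\stackrel{*}{\rightharpoonup}\chi\ \text{ in }L^\infty(Q).
\end{equation}
For all $\eta\in C_c^\infty(\overline\Omega\times[0,T))$ and all tangential $\xi\in C_c^\infty(\overline\Omega\times[0,T);\R^d)$, the transport equation and the Young--Laplace law hold in the form
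\begin{align}
-\int_0^T\!\!\int_\Omega\rho\,(\partial_t\eta+\bu\cdot\nabla\eta)\dx\dt&=\int_\Omega\rho_0\,\eta(\cdot,0)\dx,\label{eq:transport}\\
-\int_0^T\!\!\int_\Omega\rho\bu\cdot\xi\dx\dt&=\int_0^T\delta\E(\rho,\chi)[\xi]\dt.\label{eq:YL}
\end{align}
Moreover, after modifying $\rho$ and $\chi$ on a null set of times, for every $\tau\in(0,T]$ we have the energy dissipation rate
\begin{equation}\label{eq:diss}
\E(\rho(\tau),\chi(\tau))+\int_0^\tau\!\!\int_\Omega\rho|\bu|^2\dx\dt\le\E(\rho_0,\chi_{E_0})
\end{equation}
and, for all $\xi$ as above, the optimal energy dissipation relation
\begin{equation}\label{eq:optimal}
\E(\rho(\tau),\chi(\tau))+\frac12\int_0^\tau\!\!\int_\Omega\rho\big(|\bu|^2-|\xi|^2\big)\dx\dt-\int_0^\tau\delta\E(\rho,\chi)[\xi]\dt\le\E(\rho_0,\chi_{E_0}).
\end{equation}
\end{theorem}

Here $\chi\in L^1(0,T;BV(\Omega))$ means that $\chi\in L^1(Q)$ and $\int_0^T|\nabla\chi(t)|(\Omega)\dt<\infty$.

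\begin{remark}
Our conventions include those of \cite{KLM}.
\begin{enumerate}
\item The condition $M(\rho_0)<\infty$ is implicit there, since otherwise the functional in \eqref{eq:scheme} is identically $+\infty$. We omit the additive constant in the energy and do not assume that $\E$ is bounded below.
\item In \cite{KLM} the competitors are strictly positive. A minimizer $\rho^h_n$ in that class also minimizes over $K$: for $\rho\in K$, compare it with $(1-\eps)\rho+\eps\rho^h_n$ and use convexity.
\item In \cite{KLM} the test fields satisfy $\xi\cdot\nu_\Omega=0$, a condition used there through the invariance of $\Omega$ under the flow. We take the invariance as the definition, so that it makes sense for any open set. If $\partial\Omega$ is locally Lipschitz, then $\xi\cdot\nu_\Omega=0$ does imply that $\xi$ is tangential. Indeed, $\xi\cdot\nabla\chi_\Omega=0$, so $\Phi_s(\Omega)$ and $\Omega$ agree up to a null set, and each is the interior of its closure.
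\end{enumerate}
\end{remark}

\section{Time-discrete problem}\label{sec:discrete}

From now on $h\le1$ and $nh\le T$, and we drop the superscript $h$ from the discrete steps. We write $\E_n:=\E(\rho_n,\chi_n)$. For $n\ge1$, let $S_n$ be an optimal map from $\rho_n$ to $\rho_{n-1}$ (see (A1) in the appendix), and define
\[
\bu_n(x):=\frac{x-S_n(x)}h,\qquad\text{so that}\qquad W_2^2(\rho_n,\rho_{n-1})=h^2\int_\Omega\rho_n|\bu_n|^2\dx.
\]
We set $\bu_0:=0$ and $\bu^h(t):=\bu_n$ for $t\in[nh,(n+1)h)$. Using $(\rho_{n-1},\chi_{n-1})$ as a competitor in \eqref{eq:scheme} gives
\begin{equation}\label{eq:half}
\E_n+\frac h2\int_\Omega\rho_n|\bu_n|^2\dx\le\E_{n-1}.
\end{equation}

\begin{lemma}[A priori bounds]\label{lem:bounds}
There is a constant $C$, independent of $h$, such that for all $t,t'\in[0,T]$
\begin{gather}
M(\rho^h(t))+\int_\Omega\big(|f(\rho^h(t))|+\rho^h(t)^m\big)\dx+\|\chi^h(t)\|_{BV(\Omega)}\le C,\label{eq:bounds}\\
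\int_Q\rho^h|\bu^h|^2\dx\dt\le C,\qquad W_2^2(\rho^h(t),\rho^h(t'))\le C(|t-t'|+h).\label{eq:kinetic}
\end{gather}
\end{lemma}

\begin{proof}
Let $Nh\le T$ and $D_N:=\frac1h\sum_{n=1}^NW_2^2(\rho_n,\rho_{n-1})$. The triangle and Cauchy--Schwarz inequalities give $W_2^2(\rho_n,\rho_{n'})\le|n-n'|hD_N$ for $n,n'\le N$. In particular, $M(\rho_N)\le2M(\rho_0)+2TD_N$. Summing \eqref{eq:half}, and using \eqref{eq:flower} and $\int_\Omega\chi_N\rho_N\dx\le1$, we find
\[
|\nabla\chi_N|(\Omega)+\int_\Omega\big(\lambda\chi_N+|f(\rho_N)|\big)\dx+\frac12D_N\le\E_0+2\eps M(\rho_N)+C_\eps.
\]
For $\eps=\frac1{16T}$ the term $2\eps M(\rho_N)$ is at most $\frac14D_N+C$. Absorbing it gives all the bounds.
\end{proof}

The next lemma uses the flow of a vector field twice: once to deform the current step, and once to deform the preceding one.

\begin{lemma}[Euler--Lagrange equation and sharp dissipation]\label{lem:EL}
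For $n\ge1$ and every tangential $\xi\in C_c^\infty(\R^d;\R^d)$,
\begin{gather}
\delta\E(\rho_n,\chi_n)[\xi]=-\int_\Omega\rho_n\bu_n\cdot\xi\dx,\label{eq:EL}\\
\E_n+\frac h2\int_\Omega\rho_n|\bu_n|^2\dx+h\int_\Omega\rho_{n-1}\Big(\bu_{n-1}\cdot\xi-\frac12|\xi|^2\Big)\dx\le\E_{n-1}+C_\xi h^2.\label{eq:sharp}
\end{gather}
The constant $C_\xi$ is independent of $n$ and $h$, and depends on $\xi$ only through a bound for $\|\xi\|_{C^2}$.
\end{lemma}

\begin{proof}
The pair $\rho_{n,s}:=(\Phi_s)_\#\rho_n$, $\chi_{n,s}:=\chi_n\circ\Phi_{-s}$ is admissible in \eqref{eq:scheme}. We have $(\rho_{n,s}\circ\Phi_s)J_s=\rho_n$, and the coupling term $\int_\Omega\chi_{n,s}\rho_{n,s}\dx$ does not depend on $s$. With $\ell(J):=\int_J^1r^{-m}\dd r$, a change of variables (see (A3)) gives
\begin{align*}
\E(\rho_{n,s},\chi_{n,s})-\E_n
={}&\int_\Omega\big(J_s|(\nabla\Phi_s)^{-\mathsf T}\nu|-1\big)\dd|\nabla\chi_n|\\
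&+\int_\Omega\big(\rho_n^m\,\ell(J_s)+\lambda\chi_n(J_s-1)\big)\dx.
\end{align*}
Uniformly in $x$ and for $|s|\le1$, we have $\Phi_s(x)=x+s\xi+O(s^2)$, $\nabla\Phi_s=\mathrm{Id}+s\nabla\xi+O(s^2)$, and $J_s=1+s\Div\xi+O(s^2)$. Hence, by \eqref{eq:bounds},
\begin{equation}\label{eq:taylor}
\big|\E(\rho_{n,s},\chi_{n,s})-\E_n-s\,\delta\E(\rho_n,\chi_n)[\xi]\big|\le C_\xi s^2.
\end{equation}

To prove \eqref{eq:EL}, note that the plan $(\Phi_s,S_n)_\#\rho_n$ yields
\[
W_2^2(\rho_{n,s},\rho_{n-1})\le\int_\Omega\rho_n|\Phi_s-S_n|^2\dx=W_2^2(\rho_n,\rho_{n-1})+2hs\int_\Omega\rho_n\bu_n\cdot\xi\dx+O(s^2).
\]
By minimality and \eqref{eq:taylor},
\[
0\le s\Big(\delta\E(\rho_n,\chi_n)[\xi]+\int_\Omega\rho_n\bu_n\cdot\xi\dx\Big)+O(s^2)
\]
as $s\to0$ with $h$ fixed. Since $s$ may have either sign, \eqref{eq:EL} follows.

For $n=1$, inequality \eqref{eq:sharp} follows from \eqref{eq:half}, because $\bu_0=0$. For $n\ge2$, take $(\rho_{n-1,h},\chi_{n-1,h})$ as the competitor in \eqref{eq:scheme}. Its transport cost satisfies
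\[
\frac1{2h}W_2^2(\rho_{n-1,h},\rho_{n-1})\le\frac1{2h}\int_\Omega\rho_{n-1}|\Phi_h-x|^2\dx\le\frac h2\int_\Omega\rho_{n-1}|\xi|^2\dx+C_\xi h^2.
\]
By \eqref{eq:taylor} and \eqref{eq:EL} at step $n-1$, its energy is at most
\[
\E_{n-1}-h\int_\Omega\rho_{n-1}\bu_{n-1}\cdot\xi\dx+C_\xi h^2.
\]
The sum of these two bounds dominates the minimal value $\E_n+\frac h2\int_\Omega\rho_n|\bu_n|^2\dx$, which is \eqref{eq:sharp}.
\end{proof}

For the rest of this section we fix $n\ge1$ and write $\rho,\chi,\bu,S$ for $\rho_n,\chi_n,\bu_n,S_n$. The chemical potential is $\mu:=f'(\rho)-\chi$, where $f'(0)=-\infty$ if $m=1$.

\begin{lemma}[Two-point inequality]\label{lem:twopoint}
Let $\xi$ be tangential with $|\xi|\le1$, and let $s>0$. Then
\begin{equation}\label{eq:twopoint}
\mu-\mu\circ\Phi_s\le s|\bu|+\frac{s^2}{2h}\qquad\text{a.e.\ in }\{\rho>0\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L\ge1$, and let $A\subset\Omega$ be a bounded measurable set on which $1/L\le\rho\le L$ and $\rho\circ\Phi_s\le L$. Put $\sigma:=(\Phi_s)_\#\chi_A-\chi_A$. Then $\rho+\eps\sigma\in K$ for $0<\eps\le1/L$.

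To transport $\rho+\eps\sigma$ to $\rho_{n-1}$, send $\rho-\eps\chi_A$ by the map $S$, and send the mass that was moved from $x\in A$ to $\Phi_s(x)$ to its old destination $S(x)$. Since $|\Phi_s(x)-x|\le s$ and $|x-S(x)|=h|\bu(x)|$, this plan shows that
\[
W_2^2(\rho+\eps\sigma,\rho_{n-1})-W_2^2(\rho,\rho_{n-1})\le\eps\int_A\big(2hs|\bu|+s^2\big)\dx.
\]
Comparing $(\rho,\chi)$ with $(\rho+\eps\sigma,\chi)$ in \eqref{eq:scheme}, we get
\[
0\le\int_\Omega\Big(\frac{f(\rho+\eps\sigma)-f(\rho)}\eps-\chi\sigma\Big)\dx+\int_A\Big(s|\bu|+\frac{s^2}{2h}\Big)\dx.
\]
The difference quotients are bounded above and vanish outside a bounded set. By convexity they decrease to $f'(\rho)\sigma$ as $\eps\downarrow0$. So the first integral tends to $\int_\Omega\mu\sigma\dx=\int_A(\mu\circ\Phi_s-\mu)\dx$ by monotone convergence. Since $A$ and $L$ are arbitrary, \eqref{eq:twopoint} follows.
\end{proof}

\begin{lemma}[Pressure estimates]\label{lem:pressure}
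Let $p:=\rho^m$ and $k>0$, and let $\xi$ be tangential with $|\xi|\le1$. Then
\begin{gather}
|\nabla\min(p,k)|(\Omega)\le\int_\Omega\rho|\bu|\dx+k|\nabla\chi|(\Omega),\label{eq:low}\\
\Big|\int_\Omega(p-k)_+\Div\xi\dx\Big|\le\int_{\{p>k\}}\rho\,\big(|\bu|+|\Div\xi|\big)\dx.\label{eq:high}
\end{gather}
\end{lemma}

\begin{proof}
The Legendre transform of $f$ is $f^*(a)=e^{a-1}$ if $m=1$, and $f^*(a)=(\frac{m-1}ma_+)^{m/(m-1)}$ if $m>1$. It is convex, nonnegative, and nondecreasing, with $f^*(f'(r))=r^m$ and $(f^*)'(f'(r))=r$. Therefore, for $r>0$,
\[
f^*(a)-f^*(b)\le r\,(a-b)_+\qquad\text{whenever }a\le f'(r).
\]
Set $q:=f^*(\mu)$ and recall that $p=f^*(\mu+\chi)$. Both functions vanish where $\rho=0$. Elsewhere we apply the last inequality with $r=\rho(x)$. It shows that $0\le p-q\le\rho$. Together with \eqref{eq:twopoint} it also shows that, with $\omega_s:=\rho\,(s|\bu|+\frac{s^2}{2h})$,
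\begin{equation}\label{eq:pq}
q-q\circ\Phi_s\le\omega_s\ \text{ a.e.\ in }\Omega,\qquad
p-p\circ\Phi_s\le\omega_s\ \text{ a.e.\ in }\{\chi=\chi\circ\Phi_s\}.
\end{equation}
We will let $s\downarrow0$ with $h$ fixed, using that for every $g\in L^1(\Omega)$
\begin{equation}\label{eq:div}
\frac1s\int_\Omega(g-g\circ\Phi_s)\dx=\int_\Omega g\,\frac{1-J_{-s}}s\dx\longrightarrow\int_\Omega g\Div\xi\dx.
\end{equation}

For $g=\min(p,k)$, \eqref{eq:pq} gives $g-g\circ\Phi_s\le\omega_s+k|\chi-\chi\circ\Phi_s|$. Moreover,
\[
\int_\Omega|\chi-\chi\circ\Phi_s|\dx\le s(1+C_\xi s)|\nabla\chi|(\Omega)\qquad\text{for }s\le1.
\]
For smooth functions this bound follows by integrating along the flow, and it extends to $\chi$ by the approximation in (A3). By \eqref{eq:div}, $\int_\Omega g\Div\xi\dx$ is thus at most the right-hand side of \eqref{eq:low}. Taking the supremum over $\xi\in C_c^\infty(\Omega;\R^d)$ with $|\xi|\le1$ proves \eqref{eq:low}.

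For $g=(q-k)_+$, \eqref{eq:pq} and $q\le p$ give $g-g\circ\Phi_s\le\omega_s\chi_{\{p>k\}}$. Applying \eqref{eq:div} to $\xi$ and $-\xi$, we obtain $|\int_\Omega g\Div\xi\dx|\le\int_{\{p>k\}}\rho|\bu|\dx$. Since $0\le(p-k)_+-g\le\rho\,\chi_{\{p>k\}}$, this proves \eqref{eq:high}.
\end{proof}

\section{Compactness}\label{sec:compactness}

Because $f$ is superlinear, \eqref{eq:bounds} implies
\begin{equation}\label{eq:ui}
\eps_k:=\sup_h\sup_{t\in[0,T]}\int_{\{\rho^h(t)^m>k\}}\rho^h(t)\dx\longrightarrow0\qquad\text{as }k\to\infty.
\end{equation}
The densities $\rho^h(t)$ are therefore uniformly integrable. They are also tight, since their second moments are bounded.

\begin{proposition}\label{prop:compact}
Along a subsequence, $\rho^h(t)\rightharpoonup\rho(t)$ in $L^1(\Omega)$ for every $t\in[0,T]$, and \eqref{eq:conv} holds.
\end{proposition}

\begin{proof}
By (A2) and a diagonal argument, we may assume that $\rho^h(t)$ converges weakly for all rational $t$. For $\varphi\in C_c^\infty(\R^d)$, \eqref{eq:kinetic} gives
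\[
\Big|\int_\Omega\varphi\,(\rho^h(t)-\rho^h(t'))\dx\Big|\le C\|\nabla\varphi\|_\infty(|t-t'|+h)^{1/2}.
\]
So $\rho^h(t)$ converges weakly for every $t$, to some $\rho(t)\in K$. The limit is weakly continuous in $t$, and hence defines a measurable function on $Q$.

Let $a_h(t):=\int_\Omega\rho^h(t)|\bu^h(t)|^2\dx$. We claim that, for every $L>0$ and $t\in(0,T)$,
\begin{equation}\label{eq:good}
\|\rho^h(t)-\rho(t)\|_{L^1(\Omega)}\,\chi_{\{a_h\le L\}}(t)\longrightarrow0.
\end{equation}
Consider any subsequence along which $a_h(t)\le L$. Eventually $h\le t$, and then \eqref{eq:low} bounds $\min(\rho^h(t)^m,k)$ in $BV(\Omega)$ for each $k\in\mathbb N$. By (A3) and a diagonal argument in $k$, a further subsequence of $\rho^h(t)$ converges a.e. By (A2) it converges in $L^1(\Omega)$, and the limit can only be $\rho(t)$. This proves \eqref{eq:good}.

The norm in \eqref{eq:good} is at most $2$, and $|\{a_h>L\}|\le C/L$ by \eqref{eq:kinetic}. Dominated convergence gives $\limsup_{h\to0}\|\rho^h-\rho\|_{L^1(Q)}\le2C/L$ for every $L$. Hence $\rho^h\to\rho$ in $L^1(Q)$. The other two convergences in \eqref{eq:conv} follow from \eqref{eq:bounds} and $0\le\chi^h\le1$, after passing to a subsequence.
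\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Existence of distributional solutions}\label{sec:existence}

\subsection{The velocity field and the transport equation \eqref{eq:transport}}

By \eqref{eq:kinetic} we may assume that $\sqrt{\rho^h}\,\bu^h\rightharpoonup\mathbf v$ in $L^2(Q)$. Define $\bu:=\mathbf v/\sqrt\rho$ on $\{\rho>0\}$ and $\bu:=0$ elsewhere. Then $\bu\in L^2(Q;\rho\dx\dt)^d$. Since $\sqrt{\rho^h}\to\sqrt\rho$ in $L^2(Q)$,
\begin{equation}\label{eq:flux}
\rho^h\bu^h\rightharpoonup\rho\bu\qquad\text{in }L^1(Q).
\end{equation}
Let $\eta$ be as in the theorem, extended by zero for $t\ge T$. For $n\ge1$ and $t\in[nh,(n+1)h)$, Taylor's formula gives
\begin{align*}
\int_\Omega\frac{\rho_n-\rho_{n-1}}h\,\eta(x,t)\dx
&=\int_\Omega\rho_n\frac{\eta(x,t)-\eta(x-h\bu_n,t)}h\dx\\
&=\int_\Omega\rho_n\bu_n\cdot\nabla\eta\dx+O\Big(h\int_\Omega\rho_n|\bu_n|^2\dx\Big).
\end{align*}
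Integrating over $t\in(h,T)$ and using \eqref{eq:kinetic}, we obtain
\[
\int_Q\rho^h\,\frac{\eta(x,t)-\eta(x,t+h)}h\dx\dt-\frac1h\int_0^h\!\!\int_\Omega\rho_0\eta\dx\dt=\int_Q\rho^h\bu^h\cdot\nabla\eta\dx\dt+O(h).
\]
By \eqref{eq:conv} and \eqref{eq:flux}, this becomes \eqref{eq:transport} as $h\to0$.

\subsection{Perimeter convergence}

For $\sigma\in K$, let $G(\sigma)$ be the infimum of $\mathcal P(\sigma,\cdot)$ over all measurable functions with values in $[0,1]$. Then $|G(\sigma)-G(\sigma')|\le\|\sigma-\sigma'\|_{L^1(\Omega)}$. By the coarea and layer-cake formulas, the infimum over indicator functions is the same. So \eqref{eq:scheme} gives $\mathcal P(\rho^h(t),\chi^h(t))=G(\rho^h(t))$ for $t\ge h$. Now consider
\[
\int_0^T\mathcal P(\rho^h,\chi^h)\dt=|\nabla\chi^h|(Q)+\lambda\int_Q\chi^h\dx\dt-\int_Q\chi^h\rho^h\dx\dt.
\]
Under the convergences \eqref{eq:conv}, the first two terms on the right are lower semicontinuous and the third converges. Hence $\chi\in L^1(0,T;BV(\Omega))$ and
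\[
\int_0^T\mathcal P(\rho,\chi)\dt\le\lim_{h\to0}\int_0^T\mathcal P(\rho^h,\chi^h)\dt=\int_0^TG(\rho)\dt\le\int_0^T\mathcal P(\rho,\chi)\dt.
\]
Equality holds throughout, so both lower semicontinuous terms converge. We conclude that
\begin{equation}\label{eq:strict}
|\nabla\chi^h|(Q)\to|\nabla\chi|(Q),\qquad\text{and $\chi(t)$ minimizes $\E(\rho(t),\cdot)$ for a.e.\ $t$.}
\end{equation}

\subsection{The energy dissipation rate \eqref{eq:diss}}

Fix $\tau\in(0,T]$ and $\xi\in C_c^\infty(\Omega\times(0,\tau);\R^d)$, and let $N:=\lfloor\tau/h\rfloor$. For $h$ small, $\xi$ vanishes for $t\ge Nh$. Apply \eqref{eq:sharp} to $\xi(\cdot,t)$, average over $t\in((n-1)h,nh)$, and sum over $n=1,\dots,N$. Since $\bu^h=0$ for $t<h$ and $\tau<(N+1)h$, we get
\[
\E(\rho^h(\tau),\chi^h(\tau))+\int_0^\tau\!\!\int_\Omega\rho^h\Big(\frac12|\bu^h|^2+\bu^h\cdot\xi-\frac12|\xi|^2\Big)\dx\dt\le\E_0+C_\xi Th.
\]
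The bracket is at least $2\bu^h\cdot\xi-|\xi|^2$. Let $e(\tau):=\liminf_{h\to0}\E(\rho^h(\tau),\chi^h(\tau))$. Then \eqref{eq:conv} and \eqref{eq:flux} yield
\[
e(\tau)+\int_0^\tau\!\!\int_\Omega\rho\,\big(2\bu\cdot\xi-|\xi|^2\big)\dx\dt\le\E_0.
\]
Letting $\xi\to\bu$ in $L^2(\Omega\times(0,\tau);\rho\dx\dt)$, we arrive at \eqref{eq:diss} with $e(\tau)$ in place of $\E(\rho(\tau),\chi(\tau))$.

It remains to compare these two quantities. Choose a subsequence, depending on $\tau$, that realizes $e(\tau)$ and along which $\chi^h(\tau)$ converges a.e.\ to an indicator function $\chi_F$. The perimeter and the volume are lower semicontinuous. The coupling term converges by Egorov's theorem, since $\rho^h(\tau)\rightharpoonup\rho(\tau)$ and the densities are uniformly integrable and tight. By \eqref{eq:flower}, Fatou's lemma, and convexity, $\int_\Omega f(\cdot)\dx+\eps M(\cdot)$ is weakly lower semicontinuous on $K$. The second moments are bounded, so we may let $\eps\to0$. Altogether,
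\[
\E(\rho(\tau),\chi_F)\le e(\tau).
\]
For a.e.\ $\tau$, the minimality in \eqref{eq:strict} now gives $\E(\rho(\tau),\chi(\tau))\le e(\tau)$. At the remaining times, and at $\tau=T$, we define $\chi(\tau):=\chi_F$. This proves \eqref{eq:diss} for every $\tau\in(0,T]$.

\subsection{The limit in the Euler--Lagrange equation}

Let $\xi$ be as in the theorem. By scaling we may assume $|\xi|\le1$. Integrating \eqref{eq:EL} in time, we have
\[
-\int_Q\rho^h\bu^h\cdot\xi\dx\dt=\int_0^T\delta\E(\rho^h,\chi^h)[\xi]\dt+O(h),
\]
where the error comes from the interval $(0,h)$. The left-hand side converges by \eqref{eq:flux}, and the term $\lambda\chi^h\Div\xi$ by \eqref{eq:conv}. The surface term converges by \eqref{eq:strict} and Reshetnyak's theorem (A4), applied to the measures $\nabla\chi^h$ on $Q$.

For the pressure term, write $(\rho^h)^m=\min((\rho^h)^m,k)+((\rho^h)^m-k)_+$. The first summand is a Lipschitz function of $\rho^h$, so it converges to $\min(\rho^m,k)$ in $L^1(Q)$. For the second, \eqref{eq:high}, the Cauchy--Schwarz inequality, \eqref{eq:kinetic}, and \eqref{eq:ui} give
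\[
\limsup_{h\to0}\Big|\int_Q\big((\rho^h)^m-k\big)_+\Div\xi\dx\dt\Big|\le C_\xi\big(\sqrt{\eps_k}+\eps_k\big).
\]
Since $\rho^m\in L^1(Q)$, letting $k\to\infty$ shows that $\int_Q(\rho^h)^m\Div\xi\dx\dt\to\int_Q\rho^m\Div\xi\dx\dt$. This proves \eqref{eq:YL}.

\subsection{The optimal energy dissipation relation \eqref{eq:optimal}}

Multiplying $\xi$ by cut-off functions in time, we see that \eqref{eq:YL} also holds with $T$ replaced by any $\tau\in(0,T]$. By Young's inequality,
\[
-\int_0^\tau\delta\E(\rho,\chi)[\xi]\dt=\int_0^\tau\!\!\int_\Omega\rho\bu\cdot\xi\dx\dt\le\frac12\int_0^\tau\!\!\int_\Omega\rho\big(|\bu|^2+|\xi|^2\big)\dx\dt.
\]
So \eqref{eq:optimal} follows from \eqref{eq:diss}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\appendix
\section{Standard results}\label{sec:tools}

\noindent\textbf{(A1) Brenier's theorem} \cite[Theorem~6.2.4]{AGS}. For $\rho,\sigma\in K$ there is a Borel map $S$ with $S_\#\rho=\sigma$ and $W_2^2(\rho,\sigma)=\int_\Omega\rho\,|x-S(x)|^2\dx$.

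\smallskip
\noindent\textbf{(A2) The Dunford--Pettis and Vitali theorems.} A bounded, uniformly integrable, and tight sequence in $L^1(\Omega)$ has a weakly convergent subsequence. If such a sequence converges a.e., then it converges in $L^1(\Omega)$.

\smallskip
\noindent\textbf{(A3) Functions of bounded variation} \cite[Chapter~3]{AFP}, \cite[Proposition~17.1]{Maggi}. The following hold on any open set $\Omega$.
\begin{itemize}
\item A bounded sequence in $BV(\Omega)$ has a subsequence that converges in $L^1_{\rm loc}(\Omega)$ and a.e. The total variation is lower semicontinuous under distributional convergence.
\item Every $g\in BV(\Omega)$ is the $L^1(\Omega)$-limit of smooth functions $g_j$ with $\int_\Omega|\nabla g_j|\dx\to|\nabla g|(\Omega)$.
\item The coarea formula $|\nabla g|(\Omega)=\int_\R|\nabla\chi_{\{g>r\}}|(\Omega)\dd r$ holds for $g\in L^1_{\rm loc}(\Omega)$.
\item If $\Phi$ is a smooth diffeomorphism of $\Omega$ and $\chi_E\in BV(\Omega)$, then
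\[
|\nabla\chi_{\Phi(E)}|(\Omega)=\int_\Omega|\det\nabla\Phi|\,|(\nabla\Phi)^{-\mathsf T}\nu|\dd|\nabla\chi_E|.
\]
\item For $g\in L^1(Q)$, the spatial gradient $\nabla g$ is a finite measure on $Q$ if and only if $\int_0^T|\nabla g(t)|(\Omega)\dt<\infty$. In that case $\nabla g=\nabla g(t)\dt$ and $|\nabla g|=|\nabla g(t)|\dt$.
\end{itemize}

\smallskip
\noindent\textbf{(A4) Reshetnyak's continuity theorem} \cite[Theorem~2.39]{AFP}. Let $\gamma_j,\gamma$ be finite $\R^d$-valued Radon measures on an open set $U$, with $\gamma_j\stackrel{*}{\rightharpoonup}\gamma$ and $|\gamma_j|(U)\to|\gamma|(U)$. Then, for every bounded continuous $\Psi:U\times\mathbb S^{d-1}\to\R$,
\[
\int_U\Psi\Big(z,\frac{\mathrm d\gamma_j}{\mathrm d|\gamma_j|}\Big)\dd|\gamma_j|\longrightarrow\int_U\Psi\Big(z,\frac{\mathrm d\gamma}{\mathrm d|\gamma|}\Big)\dd|\gamma|.
\]

\begin{thebibliography}{99}
\bibitem{Luck} S.~Luckhaus. Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature. \emph{European J. Appl. Math.}, 1:101--111, 1990.
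\end{thebibliography}

\end{document}
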